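\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma1}[subsubsection]{Lemma}

\newcommand{\At}{\operatorname{At}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\FM}{{\mathfrak M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}

\title[Closedness of Atiyah class forms]{Closedness of Atiyah class forms on moduli spaces of sheaves in arbitrary characteristic}
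\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov and Markushevich attached to a Hodge cohomology class $\omega$ of a smooth complex projective variety a closed form $\alpha_\omega$ on the smooth locus of its moduli spaces of sheaves, using the $q$-th power of the Atiyah class. It is shown that $d\alpha_\omega=-q\,\alpha_{d\omega}$ over any noetherian ring, for all families of perfect complexes. Over an algebraically closed field this leads to a necessary and sufficient condition for $\alpha_\omega$ to be closed on all moduli schemes of stable sheaves. For 2-forms in characteristic $p$ and dimension at most $p+2$ the condition is $q\,d\omega=0$, and this bound is optimal. Smooth projective moduli spaces on which $\alpha_\omega$ is not closed exist in every positive characteristic.
\end{abstract}
\maketitle

\section*{Introduction}

Moduli spaces of sheaves inherit differential forms from the cohomology of the variety that carries the sheaves. The basic instance is Mukai's 2-form \cite{Muk} on moduli of sheaves on a K3 or abelian surface; see \cite[Ch.~10]{HL} for its closedness. Kuznetsov and Markushevich \cite{KM} combined Mukai's construction with the semiregularity map of \cite{BF} and made it work on a smooth projective variety $Y$ of any dimension $n$. For $q,r\ge0$ put
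$$
H(q,r)=H^{n-q-r}(Y,\Omega_Y^{n-q}).
$$
A class $\omega\in H(q,r)$ defines an $r$-linear form on the tangent space $\Ext^1(\CF,\CF)$ by
\begin{equation}\label{intro-alpha}
\alpha_\omega(v_1,\dots,v_r)=\int_Y\Tr(\At_\CF^q\circ v_1\circ\dots\circ v_r)\cup\omega ,
\end{equation}
where $\At_\CF$ is the Atiyah class. The main theorem of \cite{KM} (Theorem 2.2, written out for $r=2$) says that over $\mathbb C$ this form is closed on the smooth locus of every moduli space of stable or simple sheaves. The proof relies on Hodge theory, and the authors expect the statement to fail in positive characteristic \cite[1.1]{KM}.

In characteristic zero the theorem has been extended in several ways. Bottacin \cite{Bo} constructed closed forms with no smoothness assumption on the moduli space. The forms were interpreted through Hochschild homology in \cite{KMM}. Pantev--To\"en--Vaqui\'e--Vezzosi \cite{PTVV} and Brav--Dyckerhoff \cite{BD} obtained closed forms on derived moduli stacks, in the latter case from negative cyclic classes of a dg category. In characteristic $p>2$, Fu \cite{Fu} constructed the closed 2-form given by the second Chern character and its transgression to mapping stacks, which corresponds to $q=0$, $r=2$. All these results give sufficient conditions for closedness.

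The purpose of this paper is to decide exactly when $\alpha_\omega$ is closed, for all $Y$, $q$, $r$ and in every characteristic. The de Rham differential of $Y$ maps $H(q,r)$ to $H(q-1,r+1)$. Our first result (Theorem~\ref{formula}) is the identity
\begin{equation}\label{intro-formula}
d\alpha_\omega=-q\,\alpha_{d\omega}.
\end{equation}
It holds over any noetherian ring and for any family of perfect complexes, whose base may be singular or nonreduced. So $\alpha_\omega$ is closed whenever $q\,d\omega=0$. Over $\mathbb C$ one always has $d\omega=0$, and the theorem of \cite{KM} follows. If $(q+r)!$ is invertible, \eqref{intro-formula} can be extracted from the K\"unneth components of $\Tr(\At^{q+r})$ by the method of \cite{KM}. To avoid denominators we work with Hochschild chains. The principle that Connes' operator governs closedness is the one behind \cite{BD}; our tools are the Dennis trace and Rinehart's homotopy formula \cite{Ri}.

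The second result is the converse. Let $\widetilde{\At}$ be the universal Atiyah class, and put
$$
\theta(\omega)=\widetilde{\At}{}^q\cup\omega\in\Ext^{n-r}_{Y\times Y}(\Delta_*\CO_Y,\Delta_*\Omega^n_Y).
$$
The target is the Hochschild homology group $HH_r(Y)$. Over an algebraically closed field we prove (Theorem~\ref{criterion}):
\begin{equation}\label{intro-criterion}
\alpha_\omega\text{ is closed on all moduli schemes of stable sheaves}
\iff q\,\theta(d\omega)=0 .
\end{equation}
In characteristic $p$ the right hand side reduces to $q\,d\omega=0$ if $q\le1$ or $n\le p+r$. For $r\ge1$ the bound $n\le p+r$ is the best possible. For $n\le p$ it follows that all the forms $\alpha_\omega$ are closed if and only if $E_1=E_2$ in the Hodge--de Rham spectral sequence of $Y$. Thus the Hodge-theoretic input of \cite{KM} is also necessary.

To prove \eqref{intro-criterion} one has to produce enough stable sheaves on an arbitrary variety. We show that for $r\ge1$ each class with $\theta(\omega)\neq0$ gives a nonzero form on some moduli scheme of rank one sheaves on integral divisors (Theorem~\ref{nonvanishing}). The family is built from the diagonal of $Y$, spread over the affine cone of $Y$ and then thickened by nilpotents.

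The nilpotents cannot be avoided. Over smooth bases the traces in \eqref{intro-alpha} lift to de Rham--Witt cohomology if $p>n$. Hence for such $p$ the theorem of \cite{KM} remains true on all Hodge--Witt varieties, whether or not $d\omega=0$ (Theorem~\ref{witt}). For 2-forms, closedness on the smooth loci is equivalent to $q\,d\omega=0$ when $n\le3$, and is strictly weaker for $n\ge4$, $p\ge5$. We do not have a necessary and sufficient condition for the smooth loci alone when $n\ge4$.

The paper is organized as follows. Section 1 recalls what we need about Atiyah classes and Hochschild chains. In Section 2 we prove \eqref{intro-formula}. Section 3 contains the construction of families of stable sheaves, and Section 4 deduces \eqref{intro-criterion}. Section 5 treats the smooth locus. Section 6 gives three examples, the first of which confirms the expectation of \cite{KM} in every positive characteristic.

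\section{Preliminaries}

\subsection{Notation and conventions}
In Sections 1 and 2, $k$ is a noetherian commutative ring and $Y$ is smooth and projective over $k$, of pure relative dimension $n$. The letter $A$ denotes a finitely generated commutative $k$-algebra. We put $Y_A=\Spec A\times Y$ and $\Omega^i=\Omega^i_{Y_A/A}$, and write $d$ for the relative de Rham differential. A {\em family over $A$} is a perfect complex on $Y_A$, for example an $A$-flat coherent sheaf. Every family is quasiisomorphic to a bounded complex of vector bundles \cite[2.3.1]{TT}.

We multiply \v Cech cochains by the rule $(x\cup y)_{i_0\dots i_{a+b}}=x_{i_0\dots i_a}\wedge y_{i_a\dots i_{a+b}}$ and apply $d$ to them termwise. Thus $d(x\cup y)=dx\cup y+(-1)^ix\cup dy$ if $x$ has values in $\Omega^i$. The trace map $\int:H^n(Y_A,\Omega^n)\to A$ of duality theory commutes with base change and vanishes on $dH^n(Y_A,\Omega^{n-1})$ \cite[de Rham Cohomology, Relative Poincar\'e duality]{St}.

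A vector field $\xi\in\Der_k(A)$ acts on $\Omega^i$ and on its cohomology, and commutes with $d$ and $\int$. Let $\alpha$ be a skew-symmetric $r$-linear form on the $A$-module $\Der_k(A)$, with values in $A$ or in $H^j(Y_A,\Omega^i)$. Its exterior derivative is defined by Cartan's formula
\begin{multline}\label{cartan}
d_A\alpha(\xi_0,\dots,\xi_r)=\sum_i(-1)^i\xi_i\,\alpha(\xi_0,\dots,\widehat{\xi_i},\dots,\xi_r)\\
+\sum_{j<i}(-1)^{i+j}\alpha([\xi_j,\xi_i],\xi_0,\dots,\widehat{\xi_j},\dots,\widehat{\xi_i},\dots,\xi_r).
\end{multline}

\subsection{Atiyah and Kodaira--Spencer classes}
Let $D:\CO_{Y_A}\to\CV$ be a $k$-derivation with values in a vector bundle. The associated sequence of first jets defines a class $a_D(\CF)\in\Ext^1(\CF,\CF\otimes\CV)$, functorial in the family $\CF$ and obeying the Leibniz rule for tensor products. For $D=d$ this is the relative Atiyah class $\At_\CF$. For $D=\xi\in\Der_k(A)$ it is the Kodaira--Spencer class $\kappa_\CF(\xi)$.

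If $\CE$ is a vector bundle with transition matrices $g_{ij}$ on a finite affine cover $\{U_i\}$, then $a_D(\CE)$ is represented by the matrices $Dg_{ij}$, read as maps from the $j$-th frame to the $i$-th. This fixes the sign. For a bounded complex of vector bundles $\CE^\bullet$ the cocycle has one more component, obtained up to sign by applying $D$ to the matrices of the differential \cite[10.1.5]{HL}. Put
$$
\gamma_q^\CF(\xi_1,\dots,\xi_r)=\Tr\bigl(\At_\CF^q\circ\kappa_\CF(\xi_1)\circ\dots\circ\kappa_\CF(\xi_r)\bigr)\in H^{q+r}(Y_A,\Omega^q).
$$
The extra component maps $\CE^i$ to $\CE^{i+1}$, so it does not contribute to this trace. Hence
\begin{equation}\label{additive}
\gamma_q^{\CE^\bullet}=\sum_i(-1)^i\gamma_q^{\CE^i}.
\end{equation}
For a vector bundle, with $m=q+r$, the class $\gamma_q(\xi_1,\dots,\xi_r)$ is represented by
\begin{equation}\label{cocycle}
\tr\bigl(g_{i_mi_0}\,dg_{i_0i_1}\wedge\dots\wedge dg_{i_{q-1}i_q}\;\xi_1(g_{i_qi_{q+1}})\cdots\xi_r(g_{i_{m-1}i_m})\bigr).
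\end{equation}

\begin{lemma1}\label{skew}
Let $\CE$ be a vector bundle on $Y_A$.

$(i)$ We have $a_D\circ a_{D'}=-a_{D'}\circ a_D$ if $D,D'$ are derivations $\CO_{Y_A}\to\CO_{Y_A}$, and also if $D\in\Der_k(A)$ and $D'=d$.

$(ii)$ If $A$ is smooth over $k$, then $\kappa(\xi)^2=0$ for all $\xi\in\Der_k(A)$.
\end{lemma1}
\begin{proof}
Applying $DD'$ to $g_{il}=g_{ij}g_{jl}$ shows that $Dg_{ij}\,D'g_{jl}+D'g_{ij}\,Dg_{jl}$ is the coboundary of $-DD'g_{ij}$. For $(ii)$, use smoothness to find a homomorphism $\mathrm{id}+t\xi+t^2\xi^{(2)}:A\to A[t]/(t^3)$. Applying it to the same relation shows that $\xi(g_{ij})\xi(g_{jl})$ is the coboundary of $-\xi^{(2)}(g_{ij})$.
\end{proof}

By \eqref{additive}, $\gamma_q^\CF$ is skew-symmetric for every family, and alternating if $A$ is smooth.

\subsection{Hochschild chains}
For an open $U\subset Y_A$ let $C_\bullet(U)$ be the normalized Hochschild complex of the $k$-algebra $\CO(U)$. It has the differential $b$ and Connes' operator $B$. The maps
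$$
\pi_q:C_q\to\Omega^q,\qquad (a_0,\dots,a_q)\mapsto a_0\,da_1\wedge\dots\wedge da_q
$$
satisfy (see \cite[1.3, 2.3]{Lo})
\begin{equation}\label{piB}
\pi_qb=0,\qquad \pi_qB=q\,d\,\pi_{q-1}.
\end{equation}
For $\xi\in\Der_k(A)$ put
\begin{align*}
L_\xi(a_0,\dots,a_m)&=\textstyle\sum_i(a_0,\dots,\xi a_i,\dots,a_m),\\
e_\xi(a_0,\dots,a_m)&=(-1)^{m+1}(\xi(a_m)a_0,a_1,\dots,a_{m-1}),
\end{align*}
with $e_\xi=0$ on $C_0$. Clearly $\pi_qL_\xi=\xi\pi_q$ and $[L_\xi,e_\eta]=e_{[\xi,\eta]}$. Rinehart's formula (\cite{Ri}, \cite[4.1.8]{Lo}) is valid over any commutative ring. It states that
\begin{equation}\label{rinehart}
e_\xi b+be_\xi=0,\qquad e_\xi B+Be_\xi=L_\xi+bE_\xi-E_\xi b
\end{equation}
for an operator $E_\xi:C_m\to C_{m+2}$ that is given by a universal expression, and so commutes with restriction to smaller open sets.

\section{The exterior derivative of $\alpha_\omega$}

For $\omega\in H(q,r)$ and a family $\CF$ over $A$ we define
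$$
\alpha_\omega^\CF(\xi_1,\dots,\xi_r)=\int\gamma_q^\CF(\xi_1,\dots,\xi_r)\cup\omega\ \in A .
$$
If $A$ is smooth, this is an ordinary differential form, whose values at points are given by \eqref{intro-alpha}. We say that $\alpha_\omega$ is {\em closed on $\CF$} if $d_A\alpha^\CF_\omega=0$.

Fix a vector bundle with transition matrices $g_{ij}$. For a tuple $\sigma=(i_0,\dots,i_m)$ put $U_\sigma=U_{i_0}\cap\dots\cap U_{i_m}$ and
$$
c(\sigma)=\tr(g_{i_mi_0}\otimes g_{i_0i_1}\otimes\dots\otimes g_{i_{m-1}i_m})\in C_m(U_\sigma),
$$
where $\tr$ is the generalized trace \cite[1.2.1]{Lo}. This is the \v Cech form of the Dennis trace. Let $\CV$ be a quasicoherent sheaf. We call a morphism of presheaves of $k$-modules $\phi:C_m\to\CV$ a {\em cocycle} if $\phi b=0$.

\begin{lemma}\label{dennis}
If $\phi:C_m\to\CV$ is a cocycle, then $\sigma\mapsto\phi(c(\sigma))$ is a \v Cech cocycle. Denote its class by $\langle\phi\rangle\in H^m(Y_A,\CV)$. Then $\langle\psi b\rangle=0$ for every morphism $\psi:C_{m-1}\to\CV$, and $\langle\psi B\rangle=0$ for every cocycle $\psi:C_{m+1}\to\CV$.
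\end{lemma}
\begin{proof}
Tuples of indices form a cyclic set under deletion, repetition and rotation. Let $N_\bullet$ be its normalized chain complex, with differential $\partial$ and Connes' operator $\beta$, so that $\partial\beta+\beta\partial=0$. The chains $\partial\sigma$ and $\beta\sigma$ involve only indices occurring in $\sigma$. Since $g_{ij}g_{jl}=g_{il}$ and $g_{ii}=1$, the map $c$ commutes with faces, degeneracies and rotations. Hence on $U_\sigma$ we have
$$
bc(\sigma)=c(\partial\sigma),\qquad Bc(\sigma)=c(\beta\sigma).
$$
The first equality gives all the assertions except the last one.

The subcomplex of $N_\bullet$ spanned by tuples with entries in a fixed nonempty set has no homology in positive degrees. So we can define $h:N_m\to N_{m+2}$ by induction on $m$, in such a way that $h\sigma$ involves only indices occurring in $\sigma$ and
$$
\partial h\sigma=\beta\sigma+h\partial\sigma .
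$$
Indeed, the right hand side has positive degree and is a cycle by the induction hypothesis. If $\psi b=0$, we get $\psi Bc(\sigma)=-\psi c(h\partial\sigma)$. This is the coboundary of the cochain $\tau\mapsto-\psi c(h\tau)\in\CV(U_\tau)$.
\end{proof}

\begin{theorem}\label{formula}
Let $Y$ be smooth and projective over a noetherian ring $k$, and let $\omega\in H(q,r)$. For every family $\CF$ of perfect complexes on $Y$ we have
$$
d_A\alpha^\CF_\omega=-q\,\alpha^\CF_{d\omega},
$$
where the right hand side is zero for $q=0$. In particular, $\alpha_\omega$ is closed on all families if $q\,d\omega=0$.
\end{theorem}
\begin{proof}
By \eqref{additive} we may assume that $\CF$ is a vector bundle. Comparison with \eqref{cocycle} gives
\begin{equation}\label{sign}
\langle\pi_qe_{\xi_1}\cdots e_{\xi_r}\rangle=s(q,r)\,\gamma_q(\xi_1,\dots,\xi_r),\qquad s(q,r)=(-1)^{qr+r(r-1)/2}.
\end{equation}
Take vector fields $\xi_0,\dots,\xi_r$ and abbreviate $e_i=e_{\xi_i}$, $L_i=L_{\xi_i}$. In $\pi_qe_0\cdots e_rB$ we move $B$ to the left by means of \eqref{rinehart}. Each term containing some $E_{\xi_i}$ is either zero or of the form $\psi b$, because $b$ anticommutes with the $e_j$ and $\pi_qb=0$. Lemma~\ref{dennis} therefore gives
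\begin{multline*}
0=(-1)^r\langle\pi_qe_0\cdots e_rB\rangle\\
=\sum_{i=0}^r(-1)^i\langle\pi_qe_0\cdots e_{i-1}L_ie_{i+1}\cdots e_r\rangle-\langle\pi_qBe_0\cdots e_r\rangle .
\end{multline*}
Next move $L_i$ to the left, using $e_jL_i=L_ie_j+e_{[\xi_j,\xi_i]}$ and $\pi_qL_i=\xi_i\pi_q$. By \eqref{sign}, the skew-symmetry of $\gamma_q$ and \eqref{cartan}, the sum over $i$ becomes $s(q,r)\,d_A\gamma_q(\xi_0,\dots,\xi_r)$. The last bracket vanishes if $q=0$, and otherwise equals $s(q-1,r+1)\,q\,d\gamma_{q-1}(\xi_0,\dots,\xi_r)$ by \eqref{piB}. As $s(q,r)s(q-1,r+1)=(-1)^{q-1}$, we obtain
$$
d_A\gamma_q(\xi_0,\dots,\xi_r)=(-1)^{q-1}q\,d\gamma_{q-1}(\xi_0,\dots,\xi_r).
$$
Multiply by $\omega$ and integrate. The left hand side gives $d_A\alpha_\omega$, since the $\xi_i$ annihilate $\omega$. On the right we use
$$
0=\int d(\gamma_{q-1}\cup\omega)=\int d\gamma_{q-1}\cup\omega+(-1)^{q-1}\int\gamma_{q-1}\cup d\omega
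$$
and get $-q\,\alpha_{d\omega}$.
\end{proof}

On a singular base a K\"ahler form is not determined by its values on vector fields. But Theorem~\ref{formula} holds for all bases, and this is enough to recover the identity for K\"ahler forms. Suppose that $r!$ is invertible in $k$. In \eqref{cocycle} replace each $\xi_i$ by the universal derivation $A\to\Omega^1_{A/k}$, multiply by $\omega/r!$ and integrate. Extend the result to complexes by \eqref{additive}. This gives a form $\bar\alpha^\CF_\omega\in\Omega^r_{A/k}$ that commutes with base change. By skew-symmetry its values on vector fields are those of $\alpha^\CF_\omega$.

\begin{proposition}\label{kaehler}
If $(r+1)!$ is invertible in $k$, then $d\bar\alpha^\CF_\omega=-q\,\bar\alpha^\CF_{d\omega}$ in $\Omega^{r+1}_{A/k}$. Moreover, $d\bar\alpha^\CF_\omega=0$ if and only if $\alpha_\omega$ is closed on all base changes of $\CF$.
\end{proposition}
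\begin{proof}
For both assertions it suffices to prove the following: a form $\lambda\in\Omega^{r+1}_{A/k}$ is zero if all its pullbacks vanish on all tuples of vector fields. Adjoin odd variables $\vartheta_0,\dots,\vartheta_r$ to the exterior algebra $\Omega^\bullet_{A/k}$, and let $A'$ be the even part of the result. The map
$$
f:A\to A',\qquad f(a)=a+(\vartheta_0+\dots+\vartheta_r)\,da
$$
is a homomorphism of commutative algebras. Let $\xi_i$ be the derivation of $A'$ that multiplies each monomial by its degree in $\vartheta_i$. Then $\xi_if(a)=\vartheta_i\,da$, whence
$$
(f^*\lambda)(\xi_0,\dots,\xi_r)=\pm(r+1)!\,\vartheta_0\cdots\vartheta_r\,\lambda .
$$
This vanishes only if $\lambda=0$.
\end{proof}

\section{A nonvanishing theorem}

From now on $k$ is an algebraically closed field of characteristic $p\ge0$, and $Y$ is connected of dimension $n\ge2$. Stability is understood in the sense of Gieseker--Simpson, with respect to any fixed very ample line bundle $\CO(1)$.

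Let $\Delta:Y\to Y\times Y$ be the diagonal, and let $\widetilde{\At}\in\Ext^1(\Delta_*\CO_Y,\Delta_*\Omega^1_Y)$ be the class of the extension $\CO_{Y\times Y}/\mathcal I_\Delta^2$, see \cite[1.6]{KM}. For $\omega\in H(q,r)$ we define $\theta(\omega)$ as the composition
$$
\Delta_*\CO_Y\xrightarrow{\ \widetilde{\At}{}^q\ }\Delta_*\Omega^q_Y[q]\xrightarrow{\ \cup\,\omega\ }\Delta_*\Omega_Y^n[n-r].
$$
Regard it as a morphism of integral kernels. For any $k$-scheme $S$ and any perfect complex $\CF$ on $S\times Y$, it induces the class
$$
\theta_\CF=\At_\CF^q\cup\,\omega\in\Ext^{n-r}(\CF,\CF\otimes\Omega^n_Y),
$$
which is functorial in $\CF$ and commutes with base change. For $S=Y$ and $\CF=\Delta_*\CO_Y$ we get back $\theta(\omega)$. For a family over $A$, multiplicativity of the trace gives
\begin{equation}\label{alpha-theta}
\alpha^\CF_\omega(\xi_1,\dots,\xi_r)=\pm\int\Tr\bigl(\theta_\CF\circ\kappa(\xi_1)\circ\dots\circ\kappa(\xi_r)\bigr).
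\end{equation}

\begin{theorem}\label{nonvanishing}
Let $r\ge1$ and $\omega\in H(q,r)$. The following are equivalent:

$(i)$ $\theta(\omega)\ne0$;

$(ii)$ $\alpha^\CF_\omega\ne0$ for some family $\CF$ of perfect complexes;

$(iii)$ $\alpha^\CF_\omega\neq0$ for some flat family $\CF$ of stable sheaves of dimension $n-1$.
\end{theorem}

The implication $(iii)\Rightarrow(ii)$ is trivial, and $(ii)\Rightarrow(i)$ follows from \eqref{alpha-theta}. The next three lemmas prove $(i)\Rightarrow(iii)$.

\begin{lemma}\label{cone}
If $\theta(\omega)\neq0$, there exist a family $\CF$ over some algebra $A$ and a class $u\in\Ext^r(\CF,\CF)$ such that $\int\Tr(\theta_\CF\circ u)\neq0$ in $A$.
\end{lemma}
\begin{proof}
Let $A_0$ be the homogeneous coordinate ring of $Y$, let $U\subset\Spec A_0$ be the complement of the vertex, and let $\rho:U\to Y$ be the projection. Consider the perfect complex $\CG=(\rho\times1)^*\Delta_*\CO_Y$ on $U\times Y$. The morphism $\rho$ is flat and affine, and $\CO_Y$ is a direct summand of $\rho_*\CO_U=\bigoplus_{i\in\ZZ}\CO(i)$. So $(\rho\times1)^*$ is injective on $\Ext$ groups, and $\theta_\CG=(\rho\times1)^*\theta(\omega)\ne0$.

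By \cite[5.2.2]{TT}, a perfect complex on an open subset of a noetherian scheme extends to a perfect complex on the whole scheme if its class in $K_0$ extends. Hence $\CG\oplus\CG[1]$ is the restriction of a family $\CF_0$ over $A_0$. Then $\theta_{\CF_0}\neq0$.

Represent $\RHom(\CF_0,\CF_0)$ by a bounded complex $P^\bullet$ of finitely generated projective $A_0$-modules. By Grothendieck--Serre duality, the pairing $(x,y)\mapsto\int\Tr(x\circ y)$ identifies $\RHom(\CF_0,\CF_0\otimes\Omega^n[n])$ with the dual complex. Thus $\theta_{\CF_0}$ is represented by a cocycle $t\in(P^r)^\vee$ whose image in
$$
M=\operatorname{coker}\bigl((P^{r+1})^\vee\to(P^r)^\vee\bigr)
$$
is nonzero. The projection $(P^r)^\vee\to M$ is an element $u\in P^r\otimes M$. It is a cocycle of $P^\bullet\otimes M$, and $t(u)$ is the image of $t$ in $M$.

Let $A=A_0\oplus M$ with $M^2=0$, and let $\CF$ be the derived pullback of $\CF_0$ to $Y_A$. Then $\RHom(\CF,\CF)=P^\bullet\otimes A$, so $u$ defines a class in $\Ext^r(\CF,\CF)$. The pairing commutes with base change, hence $\int\Tr(\theta_\CF\circ u)=t(u)\ne0$.
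\end{proof}

The class $u$ need not be a product of Kodaira--Spencer classes. We correct this by enlarging the base.

\begin{lemma}\label{koszul}
If $\CF$ and $u$ are as in Lemma~\ref{cone}, then $\alpha_\omega$ is nonzero on some family of perfect complexes.
\end{lemma}
\begin{proof}
Let $R=k[x,y]/(x^2,y^2)$, with the derivation $\zeta=x\,\partial/\partial x$. Let $K$ be the complex $R\xrightarrow{x+y}R$ in degrees $0$ and $1$. Up to sign, $\kappa_K(\zeta)$ is the map $x:K^0\to K^1$. Since $(x+y)(x-y)=0$, the map $x-y:K^1\to K^0$ defines a class $z\in\Ext^{-1}_R(K,K)$. We have
\begin{equation}\label{xy}
\Tr(\kappa_K(\zeta)\circ z)=\pm xy\neq0 .
\end{equation}
Put $A'=A\otimes_kR^{\otimes(r-1)}$ and
$$
\CG=\CF\boxtimes K^{\boxtimes(r-1)},\qquad v=u\otimes z^{\otimes(r-1)}\in\Ext^1(\CG,\CG).
$$
First order deformations of a perfect complex are classified by $\Ext^1$ \cite[Theorem 3.1.1]{Li}. Let $\widetilde\CG$ be the family over $A'[\epsilon]/(\epsilon^2)$ that corresponds to $v$. For $l<r$ let $\xi_l$ be the derivation $\zeta$ of the $l$-th copy of $R$, and let $\xi_r=\epsilon\,\partial/\partial\epsilon$.

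Represent $\widetilde\CG$ by a complex of vector bundles, with transition matrices $g+\epsilon g'$ and differentials $f+\epsilon f'$. Up to signs, the pair $(g',f')$ is a cocycle representing $v$, and $\kappa(\xi_r)$ is represented by $\epsilon$ times this cocycle. In a product with $\kappa(\xi_r)$ the other factors therefore matter only modulo $\epsilon$. So \eqref{alpha-theta} becomes
$$
\alpha_\omega^{\widetilde\CG}(\xi_1,\dots,\xi_r)=\pm\,\epsilon\int\Tr\bigl(\theta_\CG\circ\kappa_\CG(\xi_1)\circ\dots\circ\kappa_\CG(\xi_{r-1})\circ v\bigr).
$$
Here $\theta_\CG$ acts as $\theta_\CF$ on the factor $\CF$, and $\kappa_\CG(\xi_l)$ acts as $\kappa_K(\zeta)$ on the $l$-th factor $K$. The trace of an external tensor product is the product of the traces. By \eqref{xy} the right hand side equals
$$
\pm\,\epsilon\cdot\Bigl(\int\Tr(\theta_\CF\circ u)\Bigr)\otimes(xy)^{\otimes(r-1)},
$$
which is not zero.
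\end{proof}

\begin{lemma}\label{stable}
If $\alpha_\omega$ is nonzero on some family of perfect complexes, then it is nonzero on a flat family of stable sheaves of dimension $n-1$.
\end{lemma}
\begin{proof}
By \eqref{additive} there are a vector bundle $\CE$ on some $Y_A$ and vector fields with $\alpha^\CE_\omega(\xi_1,\dots,\xi_r)\ne0$. Choose a closed point $o\in\Spec A$ at which this element has nonzero germ. Vector fields localize, so we may shrink $\Spec A$ around $o$. Let $N\geq 1$ be the rank of $\CE_o=\CE|_{o\times Y}$. Take $m$ so large that $\CE_o(m-1)$ is globally generated and all sections of $\CE_o(m)$ extend to sections of $\CE(m)$.

By a dimension count, $N-1$ general sections $s_1,\dots,s_{N-1}$ of $\CE_o(m)$ are linearly independent at all points of an open set $V$ whose complement has codimension at least 2. On $V$ the quotient of $\CE_o(m)$ by these sections is a line bundle $L$. The image of $H^0(\CE_o(m))$ in $H^0(V,L)$ contains the products of $H^0(Y,\CO(1))$ with a system of sections generating $L(-1)$. Hence it defines an immersion of $V$ into a projective space. Since $n\ge2$, Bertini's theorem for immersions \cite[Th\'eor\`eme 6.3]{Jo} shows that the image in $L$ of a general section $s_N$ has smooth irreducible zero scheme.

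Let $\phi_o=(s_1,\dots,s_N):\CO(-m)^{\oplus N}\to\CE_o$. The Cartier divisor $D=\{\det\phi_o=0\}$ has no embedded points and no component outside $V$, so it is integral. The cokernel of $\phi_o$ is an $\CO_D$-module, invertible on $D\cap V$. It has projective dimension one on $Y$, hence is pure. So it is a torsion-free sheaf of rank one on the integral scheme $D$, and such a sheaf is stable.

Extend $\phi_o$ to $\phi:\CO(-m)^{\oplus N}\to\CE$. After shrinking $\Spec A$, the map $\phi$ is injective on all fibers, so it is injective with $A$-flat cokernel $\CF$. By openness of stability \cite[2.3.1]{HL} we may assume that all fibers of $\CF$ are stable. The constant family $\CO(-m)^{\oplus N}$ has zero Kodaira--Spencer classes. As $r\ge1$, formula \eqref{additive} gives $\alpha^\CF_\omega=\alpha^\CE_\omega\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{nonvanishing}.

\section{The closedness criterion}

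Let $\FM$ be a moduli space of stable sheaves on $Y$, with its natural scheme structure (see \cite{La} for its existence when $p>0$). We say that $\alpha_\omega$ is {\em closed on $\FM$} if it is closed on every flat family of sheaves belonging to $\FM$. Universal families exist \'etale locally and are locally isomorphic. So $\alpha_\omega$ defines an ordinary differential form on the smooth locus $\FM^{\mathrm{sm}}$, and there the definition has its usual meaning. If $p=0$ or $p>r+1$, the forms $\bar\alpha_\omega$ glue to a section of $\Omega^r_\FM$. By Proposition~\ref{kaehler}, the definition then says that this K\"ahler form is closed on all of $\FM$.

The next lemma is the usual Hochschild--Kostant--Rosenberg argument, cf.~\cite{Ye}.

\begin{lemma}\label{hkr}
The map $\theta$ is injective on $H(q,r)$ if $q=0$, or if $(n-r)!\ne0$ in $k$.
\end{lemma}
\begin{proof}
If $q=0$, then $\theta_{\CO_Y}=\omega$. In general, consider the complex
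$$
\CH=R\mathrm{pr}_{1*}R\mathcal Hom(\Delta_*\CO_Y,\Delta_*\Omega^n_Y).
$$
Multiplication by $\widetilde{\At}{}^i$ gives a morphism $\theta_i:\Omega_Y^{n-i}[-i]\to\CH$, and $\theta$ is the map induced by $\theta_q$ on $H^{n-r}$. The Koszul resolution identifies $\mathcal Ext^\bullet(\Delta_*\CO_Y,\Delta_*\CO_Y)$ with the exterior algebra of $T_Y$. In local coordinates $\widetilde{\At}$ becomes $\pm\sum_l\partial/\partial y_l\otimes dy_l$. So the $i$-th cohomology sheaf of $\CH$ is $\wedge^iT_Y\otimes\Omega^n_Y=\Omega_Y^{n-i}$, and $\theta_i$ induces on it multiplication by $\pm i!$. If $(n-r)!\neq0$, then $\bigoplus_{i\le n-r}\theta_i$ is an isomorphism onto $\tau_{\le n-r}\CH$, and hence induces an isomorphism on $H^{n-r}$.
\end{proof}

\begin{theorem}\label{criterion}
Let $Y$ be a smooth connected projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic $p$, and let $\omega\in H(q,r)$. The following are equivalent:

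$(i)$ $\alpha_\omega$ is closed on all families of perfect complexes on $Y$;

$(ii)$ $\alpha_\omega$ is closed on all moduli spaces of stable sheaves on $Y$;

$(iii)$ $q\,\theta(d\omega)=0$.

\noindent If $q\le1$, or $p=0$, or $n\le p+r$, they are also equivalent to

$(iv)$ $q\,d\omega=0$.
\end{theorem}
\begin{proof}
For $q=0$ all four conditions hold. Let $q\ge1$. By Theorem~\ref{formula}, $\alpha_\omega$ is closed on a family if and only if the form attached to $q\,d\omega\in H(q-1,r+1)$ vanishes on it. Apply Theorem~\ref{nonvanishing} and Lemma~\ref{hkr} to this class.
\end{proof}

\begin{corollary}
Let $n\le p$. The forms $\alpha_\omega$, for all $q,r\ge0$ and all $\omega\in H(q,r)$, are closed on all moduli spaces of stable sheaves on $Y$ if and only if $E_1=E_2$ in the Hodge--de Rham spectral sequence of $Y$.
\end{corollary}
\begin{proof}
If $q=0$ or $q=n$, then $d$ vanishes on $H(q,r)$ automatically. Otherwise $q$ is invertible. So by Theorem~\ref{criterion} all the forms are closed if and only if $d$ vanishes on $H^j(\Omega^i_Y)$ for $i\ge j$. For $i<j$, the differential on $H^j(\Omega_Y^i)$ is Serre dual, up to sign, to the differential on $H^{n-j}(\Omega_Y^{n-i-1})$, and $n-i-1\ge n-j$.
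\end{proof}

\section{Forms on the smooth locus}

In this section and the next, $p>0$ and $r\ge1$. We denote by $W_e\Omega^\bullet$ the de Rham--Witt complex of length $e$ \cite{Il}, so that $W_1\Omega^\bullet=\Omega^\bullet$ and $H^m(Y,W\Omega^j)=\varprojlim H^m(Y,W_e\Omega^j)$. We use three known facts.

(a) Vector bundles on a smooth variety have Chern classes in $H^i(W_e\Omega^i)$. They are compatible as $e$ varies, and for $e=1$ they are the Chern classes in Hodge cohomology \cite{Gr}.

(b) Let $p$ be odd and $R$ a $k$-algebra. The algebra $W_e\Omega^\bullet_{R[t_1,\dots,t_s]}$ is graded by weights in $\ZZ[1/p]_{\ge0}^s$. The weight of the Teichm\"uller element $[t_l]$ is the $l$-th basis vector, $d$ preserves weights, and $V$ divides them by $p$. The part of weight $(1,\dots,1)$ is a free $W_e\Omega^\bullet_R$-module on the products $\prod_{l\notin J}[t_l]\prod_{l\in J}d[t_l]$, where $J\subset\{1,\dots,s\}$. This is \cite[Theorem B]{HM}, applied $s$ times.

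(c) For an ideal $I$ of a $k$-algebra $Q$, the kernel of the surjection $W_e\Omega^\bullet_Q\to W_e\Omega^\bullet_{Q/I}$ is the differential graded ideal generated by $W_e(I)$ \cite[1.2]{GH}.

\begin{lemma}\label{lift}
Let $s\ge2$ and $p\nmid(j+1)\cdots(j+s)$. For a family over a smooth base $S$, the value of $\gamma_j(\xi_1,\dots,\xi_s)$ at any closed point $o\in S$ lies in the image of $H^{j+s}(Y,W\Omega^j)\to H^{j+s}(Y,\Omega^j_Y)$.
\end{lemma}
\begin{proof}
The hypothesis forces $p$ to be odd. We may assume that the family is a vector bundle $\CE$. Since $\gamma_j$ is alternating, it suffices to treat distinct coordinate vector fields. After restricting to a coordinate subvariety, $S$ has \'etale coordinates $t_1,\dots,t_s$ centered at $o$, and $\xi_l=\partial/\partial t_l$. Put $m=j+s$.

The absolute Atiyah class of $\CE$ on $S\times Y$ is $\At_\CE+\sum_l\kappa(\xi_l)\,dt_l$. By Lemma~\ref{skew} its $s+1$ summands commute. Let $\nu\in H^m(S\times Y,\Omega^m_{S\times Y})$ be the trace of its $m$-th power. Then the coefficient of $dt_1\cdots dt_s$ in $\nu$ is $\pm\frac{m!}{j!}\gamma_j(\xi_1,\dots,\xi_s)$. By the splitting principle $\nu$ is an integral polynomial in the Chern classes of $\CE$. By (a) it lifts to a compatible system $\nu_e\in H^m(S\times Y,W_e\Omega^m)$.

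Let $\Spec R\subset Y$ be an affine open set. By (b), taking the coefficient of $d[t_1]\cdots d[t_s]$ in the component of weight $(1,\dots,1)$ defines a map $W_e\Omega^m_{R[t]}\to W_e\Omega^j_R$, natural in $R$ and $e$. Let $I=(t_1,\dots,t_s)^N$ with $N>sp^{e-1}$. The group $W_e(I)$ is spanned by elements $V^i[f]$, where $i<e$ and $f\in I$ is a monomial with coefficient in $R$. These have total weight greater than $s$. By (c) our map factors through $W_e\Omega^m_{R[t]/I}$.

Restrict $\nu_e$ to the subscheme $\Spec(k[t]/(t_1,\dots,t_s)^N)\times Y$ of $S\times Y$ and apply the resulting morphism of sheaves. We obtain a compatible system in $H^m(Y,W_e\Omega^j)$. Its first term is the value of $\pm\frac{m!}{j!}\gamma_j(\xi_1,\dots,\xi_s)$ at $o$, and $m!/j!$ is prime to $p$.
\end{proof}

Recall that $Y$ is {\em Hodge--Witt} if all the groups $H^m(Y,W\Omega^j)$ are finitely generated over $W(k)$. In this case $d$ vanishes on them \cite[II.3.7]{Il}.

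\begin{theorem}\label{witt}
Let $\omega\in H(q,r)$, where $q\ge1$ and $p\nmid(q+1)\cdots(q+r)$. Suppose that $d\omega$ is orthogonal to the image of $H^{q+r}(Y,W\Omega^{q-1})$ in $H^{q+r}(Y,\Omega_Y^{q-1})$. Then $\alpha_\omega$ is closed on all families with smooth base. In particular, if $Y$ is Hodge--Witt and $p>n$, all the forms $\alpha_\omega$ of positive degree are closed on the smooth locus of every moduli space of stable sheaves on $Y$.
\end{theorem}
\begin{proof}
By Theorem~\ref{formula} we may assume that $p\nmid q$. Lemma~\ref{lift}, with $j=q-1$ and $s=r+1$, shows that $\alpha_{d\omega}$ vanishes at all closed points of a smooth base. Hence it is zero, and so is $d_A\alpha_\omega$. If $Y$ is Hodge--Witt, each class $x$ in the image satisfies $dx=0$, so that $\int x\cup d\omega=\pm\int dx\cup\omega=0$.
\end{proof}

In the lowest dimensions the smooth locus already detects $q\,d\omega$.

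\begin{proposition}\label{points}
If $n=r+1$ and $\omega\in H(1,r)=H^0(Y,\Omega_Y^r)$, then $\alpha_\omega=\pm\omega$ on the moduli space $Y$ of skyscraper sheaves $\CO_y$. Consequently, for $n\le r+1$ and $\omega\in H(q,r)$, the form $\alpha_\omega$ is closed on the smooth loci of all moduli spaces of stable sheaves if and only if $q\,d\omega=0$.
\end{proposition}
\begin{proof}
The Koszul resolution identifies $\Ext^\bullet(\CO_y,\CO_y)$ with $\wedge^\bullet T_yY$, and the Atiyah class with $\pm\sum_l\partial/\partial y_l\otimes dy_l$. The map $\int\Tr:\wedge^nT_yY\otimes\Omega^n_y\to k$ is, up to sign, the contraction. So
$$
\alpha_\omega(v_1,\dots,v_r)=\pm\sum_l\langle\partial/\partial y_l\wedge v_1\wedge\dots\wedge v_r,\ dy_l\wedge\omega\rangle=\pm\omega(v_1,\dots,v_r).
$$
In all other cases with $q+r\le n\le r+1$ we have $q=0$. The last assertion now follows from Theorem~\ref{formula}.
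\end{proof}

Thus Theorem 2.2 of \cite{KM} holds for all surfaces in all characteristics. It holds for a threefold if and only if all global 2-forms on the threefold are closed.

\section{Three examples}

For every $p$, Mumford \cite{Mum} constructed a smooth projective surface $X$ with a global 1-form $\eta$ such that $d\eta\ne0$. We use it in the first two examples. We also use the well-known fact that $d$ vanishes on the Hodge cohomology of an abelian variety.

By Theorem~\ref{formula}, $\alpha_\omega$ is always closed when $p$ divides $q$. No other value of $q$ has this property, even on smooth moduli spaces.

\begin{proposition}
Let $p\nmid q$ and $n\ge q+r$. There exist a variety $Y$ of dimension $n$, a class $\omega\in H(q,r)$, and a smooth projective connected component of a moduli space of stable sheaves on $Y$ on which $\alpha_\omega$ is not closed.
\end{proposition}
\begin{proof}
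Let $V$ be the product of $X$ and an abelian variety of dimension $r-1$. The product of $\eta$ with a volume form of the second factor is a nonclosed $r$-form $\eta'$ on $V$. Put $Y=V\times\PP^{n-r-1}$ and $\omega=\eta'\boxtimes h^{n-q-r}$, where $h$ is the Atiyah class of $\CO(1)$ on the projective space.

The sheaves $\CF_v=\CO_v\boxtimes\CO(1)$, $v\in V$, are stable and pairwise nonisomorphic, and $\Ext^1(\CF_v,\CF_v)=T_vV$. So they form a connected component of the moduli space, isomorphic to $V$. Their Atiyah class is $\At_{\CO_v}+h$. For degree reasons, the only term of its $q$-th power that contributes to $\alpha_\omega$ is $q\,h^{q-1}\At_{\CO_v}$. Proposition~\ref{points}, applied to $V$, gives $\alpha_\omega=\pm q\,\eta'$.
\end{proof}

The second example shows that the bound $n\le p+r$ in Theorem~\ref{criterion} is optimal.

\begin{proposition}
Let $n>p+r$ and $q=p+1$. There exist a variety $Y$ of dimension $n$ and a class $\omega\in H(q,r)$ such that $q\,d\omega\neq0$ and $\alpha_\omega$ is closed on all families.
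\end{proposition}
\begin{proof}
Let $Y=X\times Z$, where $Z$ is an abelian variety of dimension $n-2$. Choose a nonzero $\mu\in H^{n-q-r}(Z,\Omega_Z^{n-q-1})$ and put $\omega=\eta\boxtimes\mu$. Then $q\,d\omega=d\eta\boxtimes\mu\ne0$.

We claim that $\alpha_{d\omega}$ vanishes on every family of vector bundles. This form involves $\At^p$. Write $\At=\At_X+\At_Z$ according to the splitting of $\Omega^1_Y$. As $d\eta$ has top degree on $X$, only $\At_Z^p$ contributes. Let $\zeta_l$ be a basis of invariant vector fields on $Z$, with dual basis $\zeta_l^\vee$. Then $\At_Z=\sum_la_{\zeta_l}\otimes\zeta_l^\vee$. The summands have square zero, and they commute by Lemma~\ref{skew}. Hence $\At_Z^p=0$. We conclude by \eqref{additive} and Theorem~\ref{formula}.
\end{proof}

The last example shows that the moduli spaces in Theorem~\ref{criterion} cannot be replaced by their smooth loci, and that the bound in Proposition~\ref{points} is optimal.

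\begin{proposition}
Let $p>r+1$ and $n\ge r+2$. There exist a variety $Y$ of dimension $n$ and a class $\omega\in H(1,r)$ such that $\alpha_\omega$ is closed on all families with smooth base, whereas the K\"ahler form $\bar\alpha_\omega$ is not closed on some moduli space of stable sheaves on $Y$.
\end{proposition}
\begin{proof}
Let $G$ be the Frobenius kernel of the additive group. The tautological class in $H^1(BG,\CO)$ has nonzero de Rham differential \cite[Sect.~4]{ABM}. By \cite[Theorem 1.2]{ABM} there is a smooth projective surface $X'$ with a map to $BG$ that is injective on Hodge cohomology in total degree at most 2. So $d$ is nonzero on $H^1(X',\CO)$, and we may take $X'$ connected. By Serre duality there is a class $\lambda\in H^1(X',\Omega^1_{X'})$ with $d\lambda\ne0$.

Let $Z$ be an ordinary abelian variety of dimension $n-2$, and choose a nonzero $\mu\in H^{n-2-r}(Z,\Omega_Z^{n-2})$. Put $Y=X'\times Z$ and $\omega=\lambda\boxtimes\mu$. Then $d\omega=d\lambda\boxtimes\mu\neq0$. The assertion about $\bar\alpha_\omega$ follows from Theorem~\ref{criterion} and Proposition~\ref{kaehler}.

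It remains to check the hypothesis of Theorem~\ref{witt}. Since $Z$ is ordinary, there are homogeneous classes $z_i\in H^\bullet_{\text{\'et}}(Z,\ZZ_p)$ whose images $\bar z_i$ form a $k$-basis of $H^\bullet(Z,\CO_Z)$. Products with them define maps
$$
\bigoplus_iH^{m-\deg z_i}(X',W_e\CO)\to H^m(Y,W_e\CO).
$$
These are isomorphisms for $e=1$ by the K\"unneth formula, and then for all $e$ by the five lemma. So each class in the image of $H^{r+1}(Y,W\CO)$ has the form $\sum_ix_i\boxtimes\bar z_i$, with $x_i$ in the image of $H^\bullet(X',W\CO)$. Only the terms with $\deg x_i=1$ can pair nontrivially with $d\omega$. But $d$ vanishes on $H^1(W\CO)$ for every smooth projective variety \cite[II.3.11]{Il}. For these terms, therefore,
$$
\int_{X'}x_i\cup d\lambda=-\int_{X'}dx_i\cup\lambda=0 .
$$
Hence $d\omega$ is orthogonal to the image, as required.
\end{proof}

\begin{thebibliography}{MMMM}

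\bibitem[ABM]{ABM} Antieau, B., Bhatt, B., Mathew, A.: {\em Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma {\bf 9} (2021), e49.

\bibitem[Bo]{Bo} Bottacin, F.: {\em Atiyah classes and closed forms on moduli spaces of sheaves}, Rend. Sem. Mat. Univ. Padova {\bf 121} (2009), 165--177.

\bibitem[BD]{BD} Brav, C., Dyckerhoff, T.: {\em Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. {\bf 27} (2021), no. 63.

\bibitem[BF]{BF} Buchweitz, R.-O., Flenner, H.: {\em A semiregularity map for modules and applications to deformations}, Compositio Math. {\bf 137} (2003), 135--210.

\bibitem[Fu]{Fu} Fu, J.: {\em $(-1)$-Shifted Darboux theorem of derived schemes in characteristic $p>2$}, arXiv:2511.12584.

\bibitem[GH]{GH} Geisser, T., Hesselholt, L.: {\em The de Rham--Witt complex and $p$-adic vanishing cycles}, J. Amer. Math. Soc. {\bf 19} (2006), 1--36.

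\bibitem[Gr]{Gr} Gros, M.: {\em Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France {\bf 21} (1985).

\bibitem[HM]{HM} Hesselholt, L., Madsen, I.: {\em On the de Rham--Witt complex in mixed characteristic}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 37} (2004), 1--43.

\bibitem[HL]{HL} Huybrechts, D., Lehn, M.: {\em The geometry of moduli spaces of sheaves}, Aspects of Mathematics E31, Vieweg, Braunschweig, 1997.

\bibitem[Il]{Il} Illusie, L.: {\em Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 501--661.

\bibitem[Jo]{Jo} Jouanolou, J.-P.: {\em Th\'eor\`emes de Bertini et applications}, Progress in Math. 42, Birkh\"auser, Boston, 1983.

\bibitem[KMM]{KMM} Kuznetsov, A., Manivel, L., Markushevich, D.: {\em Abel--Jacobi maps for hypersurfaces and noncommutative Calabi--Yau's}, Commun. Contemp. Math. {\bf 12} (2010), 373--416.

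\bibitem[KM]{KM} Kuznetsov, A., Markushevich, D.: {\em Symplectic structures on moduli spaces of sheaves via the Atiyah class}, J. Geom. Phys. {\bf 59} (2009), 843--860; math/0703264.

\bibitem[La]{La} Langer, A.: {\em Semistable sheaves in positive characteristic}, Ann. of Math. {\bf 159} (2004), 251--276.

\bibitem[Li]{Li} Lieblich, M.: {\em Moduli of complexes on a proper morphism}, J. Algebraic Geom. {\bf 15} (2006), 175--206.

\bibitem[Lo]{Lo} Loday, J.-L.: {\em Cyclic homology}, 2nd ed., Grundlehren Math. Wiss. 301, Springer, Berlin, 1998.

\bibitem[Muk]{Muk} Mukai, S.: {\em Symplectic structure of the moduli space of sheaves on an abelian or $K3$ surface}, Invent. Math. {\bf 77} (1984), 101--116.

\bibitem[Mum]{Mum} Mumford, D.: {\em Pathologies of modular algebraic surfaces}, Amer. J. Math. {\bf 83} (1961), 339--342.

\bibitem[PTVV]{PTVV} Pantev, T., To\"en, B., Vaqui\'e, M., Vezzosi, G.: {\em Shifted symplectic structures}, Publ. Math. IH\'ES {\bf 117} (2013), 271--328.

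\bibitem[Ri]{Ri} Rinehart, G. S.: {\em Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. {\bf 108} (1963), 195--222.

\bibitem[St]{St} The Stacks project authors: {\em The Stacks project}, https://stacks.math.columbia.edu.

\bibitem[TT]{TT} Thomason, R. W., Trobaugh, T.: {\em Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, 247--435, Progress in Math. 88, Birkh\"auser, Boston, 1990.

\bibitem[Ye]{Ye} Yekutieli, A.: {\em The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. {\bf 54} (2002), 1319--1337.

\end{thebibliography}
\end{document}
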